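\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\C{\mathcal C}
\newcommand\V{\mathcal V}
\newcommand\ot{\otimes}
\newcommand\inv{^{-1}}
\newcommand\ol[1]{\overline{#1}}
\newcommand\id{\operatorname{id}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Vect{\operatorname{Vect}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\SL{\operatorname{SL}_2(\Z)}
\newcommand\Ho{\mathrm H}
\newcommand\eps{\varepsilon}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

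\begin{document}
\title[Indicators of group-theoretical categories]{Generalized Indicator Formulas and a Frobenius Theorem for Group-Theoretical Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 16T05, 20C25, 20J06}
\keywords{Fusion category, Frobenius-Schur indicator, semisimple Hopf algebra}

\begin{abstract}
Schauenburg expressed the higher Frobenius-Schur indicators of a group-theoretical fusion category through projective characters, once the defining cocycle has been put in a normal form. We give a closed formula that needs no normal form and computes the generalized indicators $\nu^X_{m,l}$ of Ng and Schauenburg, for every object $X$ of the Drinfeld center.

We then study the arithmetic of the resulting sums. The $n$-th indicator of the regular object of a group-theoretical category $\C$ is divisible by the square root of $\gcd(n,\dim\C)$, and this is optimal. If $\C$ has a fiber functor, it is divisible by $\gcd(n,\dim\C)$ itself. This proves Shimizu's conjectured Frobenius theorem for all group-theoretical Hopf algebras.
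\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group with a three-cocycle $\omega$, and $H$ a subgroup with a two-cochain $\psi$ that trivializes $\omega|_H$. The bimodules over the twisted group algebra of $H$ in $\Vect_G^\omega$ form the group-theoretical fusion category $\C(G,H,\omega,\psi)$ of \cite{Ost,ENO}. Many semisimple Hopf algebras have module categories of this form, among them all abelian extensions \cite{Nat03} and all those of prime power dimension \cite{DGNO}.

The higher Frobenius-Schur indicators $\nu_m$ were developed for Hopf algebras in \cite{LM,KSZ} and for pivotal categories in \cite{NS07}. They belong to a larger family $\nu^X_{m,l}$, introduced by Sommerh\"auser and Zhu \cite{SZ} and by Ng and Schauenburg \cite{NS10}. Here $X$ lies in the Drinfeld center, and $\nu^X_{m,l}(M)$ is the trace of the $l$-th power of a rotation on $\Hom(X,M^{\ot m})$. These numbers can be recovered from the modular data of the center and the forgetful functor \cite{NS10,BJT}, and they have an interpretation on the torus \cite{FS}.

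For group-theoretical categories, Natale \cite{Nat05} computed $\nu_2$. Schauenburg computed $\nu_m$, first without cocycles \cite{Sch15a} and then in general \cite{Sch15}; indicators of twisted doubles were put to use in \cite{MS}. The main formula of \cite{Sch15} assumes $\psi=1$ and $\omega|_{G\times G\times H}=1$. Its version for other data contains two auxiliary cochains that achieve this normalization, and these have to be found first. Our first result, Theorem~\ref{thm:main}, is a formula for $\nu^X_{m,l}$ that involves only characters and values of the given $\omega$ and $\psi$. It is stated for coprime $m,l$, to which Lemma~\ref{lem:tensor} reduces the other cases. For the ordinary indicators it yields Corollary~\ref{cor:ordinary}. The proof does not use the adjoint of the forgetful functor, on which \cite{Sch15} relies. We cut out the relevant morphism space by $m$ commuting idempotents, and observe that all but one of them can be dropped from the trace.

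Our second subject is divisibility. The regular object of $\C$ has the indicators $\nu_n(\C)=\sum_M\FPdim(M)\nu_n(M)$, summed over the simple objects. For the representations of $G$ this counts the solutions of $x^n=1$, so by Frobenius' theorem it is divisible by $n$ when $n$ divides $|G|$. Shimizu \cite{Shi1,Shi2} conjectured the same divisibility for the regular representation of every semisimple Hopf algebra. He proved it for various families and noted that it fails for quasi-Hopf algebras. Recently Li \cite{Li} proved Kashina's conjecture for group-theoretical Hopf algebras: the exponent divides the dimension. This gives Shimizu's divisibility when $n$ is the dimension itself.

We show that the contribution of each double coset of $H$ to $\nu_n(\C)$ is divisible by $\gcd(n,|H|)$ (Theorem~\ref{thm:hall}). For trivial cocycles this goes back to P.~Hall \cite{Hall}. We deduce that $\sqrt{\gcd(n,|G|)}$ always divides $\nu_n(\C)$ (Theorem~\ref{thm:sqrt}), and we prove Shimizu's conjecture for all group-theoretical Hopf algebras (Corollary~\ref{cor:hopf}). We do not settle the conjecture for Hopf algebras that are not group-theoretical.

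Section~\ref{sec:prelim} fixes conventions and explains how we remove cocycles from a calculation. Section~\ref{sec:idem} constructs the idempotents, and Section~\ref{sec:formula} evaluates the trace. Regular objects are treated in Section~\ref{sec:regular} and Hopf algebras in Section~\ref{sec:hopf}.

\section{Preliminaries}\label{sec:prelim}

We write $h^x=x\inv hx$. Cochains are normalized, and $\Ho^*$ has coefficients in $\CC^\times$ unless others are shown. Our sign convention is
\[(d\eta)(x,y,z)=\frac{\eta(y,z)\eta(x,yz)}{\eta(xy,z)\eta(x,y)}.\]
We call $\omega$ \emph{trivial on} a subgroup if its restriction is a coboundary. Divisibility is meant in the ring of algebraic integers. Fusion categories carry the pivotal structure with positive dimensions \cite{ENO}. Numbered references to \cite{Sch15} are to its arXiv version.

\subsection{Rotations and indicators}

Let $X$ be an object of the center of a pivotal fusion category, with half-braiding written as $c_U\colon U\ot X\to X\ot U$. For $f\colon X\to U\ot W$ and $f'\colon X\to W\ot U$ put
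\[f^\flat=(\ev\ot W)(U^*\ot f),\qquad f'^\sharp=(W\ot\ol\ev)(f'\ot U^*),\]
where $\ev$ and $\ol\ev$ are the two evaluations. The \emph{rotation} is the isomorphism $E\colon\Hom(X,U\ot W)\to\Hom(X,W\ot U)$ determined by
\begin{equation}\label{eq:rot}(Ef)^\sharp\circ c_{U^*}=f^\flat.\end{equation}
It is natural in $U$ and $W$. For $m\geq1$ it gives an automorphism of $\Hom(X,M^{\ot m})$, and the indicators of \cite{NS10} are $\nu^X_{m,l}(M)=\Tr(E^l)$ for $l\in\Z$. In particular $\nu_m=\nu^{\mathbf 1}_{m,1}$. Rotating $q$ factors one at a time is the same as rotating them together, so
\begin{equation}\label{eq:gcd}\nu^X_{qm,ql}(M)=\nu^X_{m,l}(M^{\ot q}).\end{equation}

\subsection{Bimodules and their characters}

As in \cite{Sch15}, the associator $U\ot(V\ot W)\to(U\ot V)\ot W$ of $\V=\Vect_G^\omega$ is multiplication by $\omega$. The half-braiding of a central object $X$ has the form $u\ot v\mapsto\rho(g)v\ot u$ for $u$ of degree $g$, with isomorphisms $\rho(g)\colon X_w\to X_{gwg\inv}$. For commuting $w,g$ we put
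\[\xi_X(w,g)=\Tr\bigl(\rho(g)\inv|X_w\bigr).\]

Let $d\psi=\omega|_H$, and let $A$ be the algebra in $\V$ with basis $(e_h)_{h\in H}$ and product $e_he_k=\psi(h,k)e_{hk}$. Then $\C=\C(G,H,\omega,\psi)$ is the category of $A$-bimodules in $\V$, and $\dim\C=|G|$. The left and right actions $L_h,R_h$ of $e_h$ on a bimodule $M$ satisfy, on $M_x$,
\begin{equation}\label{eq:bimod}
\begin{gathered}
L_hL_k=\omega(h,k,x)\psi(h,k)L_{hk},\qquad R_kR_h=\frac{\psi(h,k)}{\omega(x,h,k)}R_{hk},\\
L_hR_k=\omega(h,x,k)R_kL_h.
\end{gathered}
\end{equation}
For $h\in H$ with $h^x\in H$ we put
\[\chi_M(x,h)=\Tr\bigl(R_{h^x}\inv L_h|M_x\bigr).\]

Let $g\in G$ and $S=H\cap gHg\inv$. By \eqref{eq:bimod}, the operators $T_s=R_{s^g}\inv L_s$ form a projective representation of $S$ on $M_g$, with multiplier
\[\beta_g(s,t)=\frac{\omega(s,t,g)\,\omega(g,s^g,t^g)\,\psi(s,t)}{\omega(s,g,t^g)\,\psi(s^g,t^g)}.\]
The simple objects supported on $HgH$ correspond in this way to the irreducible $\beta_g$-characters $\chi=\chi_M(g,-)$ of $S$, and $\FPdim(M)=[H:S]\chi(1)$ \cite{Ost}. For $k\in H$ and $s\in S$, the relations \eqref{eq:bimod} give $R_{s^{gk}}\inv L_sR_k=\kappa_g(k,s)R_kT_s$ on $M_g$, where
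\begin{equation}\label{eq:kappa}
\kappa_g(k,s)=\frac{\omega(s,g,k)\,\omega(g,k,s^{gk})\,\psi(s^g,k)}{\omega(g,s^g,k)\,\psi(k,s^{gk})}.
\end{equation}
Hence
\begin{equation}\label{eq:shift}\chi_M(gk,s)=\kappa_g(k,s)\chi(s).\end{equation}

By \cite{Sch01}, $X\mapsto X\ot A$ is an equivalence from the center of $\V$ to the center of $\C$. The left action on $X\ot A$ is defined using $c_A$. Under the identifications $U\ot_A(X\ot A)\cong U\ot X$ and $(X\ot A)\ot_AU\cong X\ot U$, the half-braiding is $c_U$. We write $\nu^X_{m,l}(M)$ for $\nu^{X\ot A}_{m,l}(M)$.

\subsection{Untwisting}

Let $\phi\colon\Lambda\to G$ be a homomorphism from a possibly infinite group, such that $\phi^*\omega=d\eta$. We pull back the gradings by $M_u:=M_{\phi(u)}$ and $X_u:=X_{\phi(u)}$, and omit $\phi$ from subscripts and arguments. The cochain $\eta$ defines a monoidal equivalence $\Vect_\Lambda^{d\eta}\simeq\Vect_\Lambda$. It preserves pivotal structures, since all simple objects have dimension one. It replaces the structure maps on $M_x$ and $X_w$ by
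\begin{equation}\label{eq:untwist}
L^0_h=\frac{L_h}{\eta(h,x)},\qquad R^0_h=\frac{R_h}{\eta(x,h)},\qquad \rho^0(g)=\frac{\eta(gwg\inv,g)}{\eta(g,w)}\rho(g).
\end{equation}
Then $\rho^0$ is an ordinary action, and $L^0_h$ commutes with $R^0_k$. If a free subgroup $\Lambda_0\subset\Lambda$ maps into $H$, we can choose $\eta$ to agree with $\psi$ on $\Lambda_0$, because $\Ho^2(\Lambda_0)=0$. In that case $L^0$ and $R^0$ are ordinary left and right actions of $\Lambda_0$.

A map built from $L,R,\rho$, associators and dualities can therefore be computed on given homogeneous components as follows: lift the degrees to $\Lambda$, and use \eqref{eq:untwist} with trivial associators. We call this \emph{untwisting over $\Lambda$}. We use it for free groups, $\Z^2$ and $\Z^2*\Z$, all of which have $\Ho^3=0$. The traces formed with \eqref{eq:untwist} are denoted $\chi^0_M$ and $\xi^0_X$.

For commuting $u,v\in\Lambda$ put $\langle u,v\rangle=\eta(u,v)/\eta(v,u)$. Then
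\begin{gather}
\chi_M^0(u,v)=\langle u,v\rangle\chi_M(u,v),\qquad \xi_X^0(u,v)=\langle u,v\rangle\inv\xi_X(u,v),\label{eq:char0}\\
(d\eta)(u,v,u)=\langle u,uv\rangle/\langle u,v\rangle.\label{eq:move}
\end{gather}
Following \cite{Sch15}, define $\pi_m(x)$ for $m\in\Z$ by $\pi_0(x)=1$ and $\pi_{m+1}(x)=\omega(x,x^m,x)\pi_m(x)$. By \eqref{eq:move}, $\pi_m(\phi(u))=\langle u,u^m\rangle$.

We need an extension of $\pi_m$ to matrices. It is the phase by which $\SL$ acts on the torus in Dijkgraaf-Witten theory \cite{DW}. The group $\SL$ acts from the right on commuting pairs by $(x,y)\smat ijkl=(x^iy^k,x^jy^l)$. Given a commuting pair $(x,y)$ in $G$, map a basis $(u,v)$ of $\Lambda=\Z^2$ to it, and put
\[\pi_\gamma(x,y)=\langle(u,v)\gamma\rangle/\langle u,v\rangle\qquad(\gamma\in\SL).\]

\begin{Lem}\label{lem:pi}
The scalar $\pi_\gamma(x,y)$ does not depend on $\eta$. It is the product of values of $\omega^{\pm1}$ determined by
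\begin{gather*}
\pi_{\gamma\delta}(x,y)=\pi_\gamma(x,y)\,\pi_\delta((x,y)\gamma),\\
\pi_{\smat1101}(x,y)=\omega(x,y,x),\qquad \pi_{\smat1011}(x,y)=\omega(y,x,y)\inv.
\end{gather*}
\end{Lem}
\begin{proof}
Changing $\eta$ by a cocycle changes $\langle-,-\rangle$ by an alternating bicharacter of $\Z^2$, and such a bicharacter is $\SL$-invariant. The first rule holds because $(u,v)\gamma$ is again a basis. The other two follow from \eqref{eq:move}, and the two matrices generate $\SL$.
\end{proof}

\section{Some commuting idempotents}\label{sec:idem}

The cochain $\psi$ identifies $A$ with the ordinary group algebra in $\Vect_H$. So $A$ is a symmetric Frobenius algebra with counit $\lambda(e_h)=|H|\delta_{h,1}$, and its comultiplication $\Delta$ is a section of the multiplication. For bimodules $U,W$, let $P_h$ be the automorphism of $U\ot W$ composed of $R_h\inv\colon U\to U\ot\CC e_h$, the associator, and $L_h\colon\CC e_h\ot W\to W$. Then
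\[\Pi=\frac1{|H|}\sum_{h\in H}P_h\]
is the idempotent bimodule map obtained by inserting $\Delta(1)$ between $U$ and $W$ and letting it act. We identify $U\ot_AW$ with its image.

\begin{Lem}\label{lem:tensor}
If $h,h^w\in H$, then
\[\chi_{U\ot_AW}(w,h)=\frac1{|H|}\sum_{\substack{xy=w\\h^x\in H}}\frac{\omega(h,x,y)\,\omega(x,y,h^w)}{\omega(x,h^x,y)}\,\chi_U(x,h)\,\chi_W(y,h^x).\]
\end{Lem}
\begin{proof}
The left side is the average over $k\in H$ of the traces of $R_{h^w}\inv L_hP_k$ on $(U\ot W)_w$. This map preserves $U_x\ot W_y$ exactly when $k=h^x$. After untwisting over the free group on $x,y,h$, its trace there is $\chi^0_U(x,h)\chi^0_W(y,k)$. By \eqref{eq:untwist}, the original trace is $\chi_U(x,h)\chi_W(y,k)$ times
\[\frac{\eta(h,w)\eta(x,k)\eta(y,h^w)}{\eta(w,h^w)\eta(h,x)\eta(k,y)}=\frac{d\eta(h,x,y)\,d\eta(x,y,h^w)}{d\eta(x,k,y)}.\qedhere\]
\end{proof}

For a bimodule $Y$ and $f\in\V(X,Y)$ put
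\[Q_hf=R_h\inv L_h\circ f\circ\rho(h)\inv.\]
Untwisting over a free group shows that $Q_hQ_k=Q_{hk}$. Right $A$-linear maps $X\ot A\to Y$ correspond to their restrictions $f\colon X\to Y$. Such a map is also left $A$-linear if and only if $L_hf=R_hf\rho(h)$ for all $h$. Thus $\C(X\ot A,Y)$ is the image of the idempotent
\[\Pi_0=\frac1{|H|}\sum_{h\in H}Q_h,\]
which commutes with composition by bimodule maps.

Now take $Y=M^{\ot m}$, the tensor power in $\V$. For $0<i<m$ let $\Pi_i$ be composition with $\Pi$ on the factors $i$ and $i+1$. We have obtained
\begin{equation}\label{eq:image}
\C(X\ot A,M^{\ot_Am})=\bigcap_{i=0}^{m-1}\operatorname{Im}\Pi_i\ \subset\ \V(X,M^{\ot m}).
\end{equation}

\begin{Lem}\label{lem:same}
Under \eqref{eq:image}, the rotation of $\C$ is the restriction of the rotation of $\V$.
\end{Lem}
\begin{proof}
We use the standard duality for bimodules over a symmetric separable Frobenius algebra \cite{FRS,CR}. The dual of $U$ is $U^*$, and, with associators suppressed, the evaluations are induced by
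\begin{align*}
\ev^A&=(\ev\ot A)(U^*\ot\mu_r\ot A)(U^*\ot U\ot\Delta(1)),\\
\ol\ev^A&=(A\ot\ol\ev)(A\ot\mu_l\ot U^*)(\Delta(1)\ot U\ot U^*),
\end{align*}
where $\mu_l,\mu_r$ are the actions. The resulting pivotal structure has the positive dimensions $\dim_\CC(U)/|H|$, so it is the one we use. These formulas give
\begin{align*}
\mu_l(\ev^A\ot W)&=(\ev\ot W)(U^*\ot\Pi),\\
\mu_r(W\ot\ol\ev^A)&=(W\ot\ol\ev)(\Pi\ot U^*).
\end{align*}
Hence for maps with values in the image of $\Pi$, the operations $\flat$ and $\sharp$ of $\C$ agree with those of $\V$. The half-braidings agree too, so \eqref{eq:rot} is the same equation in both categories. Take $U=M$ and $W=M^{\ot_A(m-1)}$, and use naturality of the rotation of $\V$ with respect to $W\subset M^{\ot(m-1)}$. If $m=1$, use naturality with respect to $\lambda\colon A\to\mathbf 1$ instead.
\end{proof}

The space $\V(X,M^{\ot m})$ is the direct sum of the \emph{blocks}
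\[\Hom(X_{x_1\cdots x_m},M_{x_1}\ot\dots\ot M_{x_m}).\]
Let $\tau$ move the first tensor factor to the end. After untwisting we have $P_h=(R_h^0)\inv\ot L_h^0$, and for $f$ in the displayed block
\begin{equation}\label{eq:ops}
Ef=\tau f\rho^0(x_1),\qquad Q_hf=(R^0_h)\inv L_h^0\,f\rho^0(h)\inv.
\end{equation}
Here $L^0_h$ acts on the first factor and $R^0_h$ on the last. The formula for $E$ follows from \eqref{eq:rot}, since $(M_{x_1})^*$ has degree $x_1\inv$.

\begin{Prop}\label{prop:trace}
If $\gcd(m,l)=1$, then
\[\nu^X_{m,l}(M)=\frac1{|H|}\sum_{h\in H}\Tr\bigl(E^lQ_h\,\big|\,\V(X,M^{\ot m})\bigr).\]
\end{Prop}
\begin{proof}
For $m=1$ this follows from \eqref{eq:image} and Lemma~\ref{lem:same}. Let $m\geq2$. We claim that $E\Pi_{i+1}=\Pi_iE$, with indices modulo $m$. For $0<i<m-1$ this is naturality. For the other two cases, untwist over the free group on $x_1,\dots,x_m,h$. By \eqref{eq:ops},
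\[EP_h^{(1,2)}=Q_hE\qquad\text{and}\qquad EQ_h=P_h^{(m-1,m)}E,\]
where the superscripts name the factors acted on. This proves the claim. Since $\Pi_0$ commutes with every $\Pi_i$, it follows that all the $\Pi_i$ commute.

Put $D=E^l$ and $p_j=\Pi_{jl}$, so that $Dp_j=p_{j-1}D$. The idempotents $p_0,\dots,p_{m-1}$ run through all the $\Pi_i$. Hence $\nu^X_{m,l}(M)=\Tr(Dp_0\cdots p_{m-1})$. For $j\geq1$,
\[\Tr(Dp_0\cdots p_j)=\Tr(p_{j-1}Dp_0\cdots p_{j-1})=\Tr(Dp_0\cdots p_{j-1}).\]
So $\nu^X_{m,l}(M)=\Tr(D\Pi_0)$.
\end{proof}

\section{Indicator formulas for arbitrary data}\label{sec:formula}

\begin{Thm}\label{thm:main}
Let $(G,H,\omega,\psi)$ be any group-theoretical data, $M\in\C(G,H,\omega,\psi)$, and $X$ an object of the center of $\Vect_G^\omega$. Let $m\geq1$ and $\gamma=\smat m{-l}ab\in\SL$. Then
\begin{equation}\label{eq:main}
\nu^X_{m,l}(M)=\frac1{|H|}\sum_{\substack{x\in G,\ h\in H\\xh=hx}}\frac{\chi_M(x,h)\,\xi_X(x^mh^a,x^{-l}h^b)}{\pi_\gamma(x,h)}.
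\end{equation}
If $M$ is the simple object given by the $\beta_g$-character $\chi$ of $S=H\cap gHg\inv$, then
\begin{equation}\label{eq:simple}
\nu^X_{m,l}(M)=\frac1{|S|}\sum_{\substack{x\in gH,\ s\in S\\xs=sx}}\frac{\kappa_g(g\inv x,s)}{\pi_\gamma(x,s)}\,\chi(s)\,\xi_X(x^ms^a,x^{-l}s^b).
\end{equation}
\end{Thm}
\begin{proof}
For commuting $x,h$, untwist over $\Z^2$, and denote its basis by $x,h$ as well. By \eqref{eq:char0}, the summand in \eqref{eq:main} is
\begin{equation}\label{eq:summand}\chi^0_M(x,h)\,\xi^0_X((x,h)\gamma).\end{equation}
Replacing $(a,b)$ by $(a+m,b-l)$ replaces $(x,h)\gamma$ by $(xh,h)\gamma$. Since $R_h^0$ commutes with $L_h^0$, we have $\chi^0_M(xh,h)=\chi^0_M(x,h)$. So the sum is unchanged, and we may assume $0\leq a<m$.

Suppose first that $0\le l<m$. We compute the traces in Proposition~\ref{prop:trace} block by block. If $m=1$, then $l=a=0$ and $b=1$. The block of $x$ is preserved by $Q_h$ if and only if $xh=hx$, and the trace on it is \eqref{eq:summand}.

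Let $m\geq2$, so that $a,l>0$ and $b\le0$. The map $Q_h$ sends the block $(x_1,\dots,x_m)$ to
\[(x_1',\dots,x_m')=(hx_1,x_2,\dots,x_{m-1},x_mh\inv).\]
Thus $E^lQ_h$ preserves the block if and only if $x_{i-l}=x_i'$ for all $i$ modulo $m$. Put $x=x_1$, and note that $1-al=bm$. The conditions say
\[x_{1-jl}=hx\quad(1\leq j\leq a),\qquad x_{1-jl}=hxh\inv\quad(a<j\leq m).\]
The last one forces $xh=hx$. So there is exactly one preserved block for each $x$ commuting with $h$. It has $a$ entries $xh$ and $m-a$ entries $x$, so
\[w:=x_1\cdots x_m=x^mh^a.\]
The entries $xh$ are at the positions $1-l,1-2l,\dots,1-al=bm$. Each interval $[jm+1,jm+l]$ with $b\le j\le-1$ contains exactly one of these integers, and the other intervals of this form contain none. Therefore $x_1\cdots x_l=x^lh^{-b}$.

All these degrees lift to $\Z^2$. By \eqref{eq:ops} and $x_1'\cdots x_l'=hx_1\cdots x_l$, the untwisted operator on the block is
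\[f\mapsto\bigl(\tau^l(R^0_h)\inv L^0_h\bigr)\circ f\circ\rho^0(x^lh^{-b}).\]
Its trace is the product of the traces of the two outer maps. The map on the right has trace $\xi^0_X(w,x^{-l}h^b)$ on $X_w$. The map on the left permutes the $m$ tensor factors in a single cycle. Its trace is therefore that of the composite around the cycle, which is $(R^0_h)\inv L^0_h$ on $M_x$. The product is \eqref{eq:summand}.

Now replace $l$ by $l+jm$. The operator $E^m$ preserves each block and acts on it by $f\mapsto f\rho^0(w)$. So the effect on the trace is to replace $x^{-l}h^b$ by $x^{-l}h^bw^{-j}$. This is also the effect of replacing $\gamma$ by $\smat m{-l-jm}a{b-ja}$. We have proved \eqref{eq:main} for all $l$.

The summand in \eqref{eq:main} is unchanged when $(x,h)$ is conjugated by $t\in H$. To see this, untwist over $\Z^2*\langle t\rangle$ with $\Lambda_0=\langle h,t\rangle$. Then $L^0,R^0,\rho^0$ are ordinary actions, so both factors in \eqref{eq:summand} are invariant. The double coset $HgH$ is the disjoint union of $[H:S]$ conjugates of $gH$. An element of $H$ that commutes with some $x\in gH$ lies in $S$. Now \eqref{eq:shift} gives \eqref{eq:simple}.
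\end{proof}

Together with \eqref{eq:gcd} and Lemma~\ref{lem:tensor}, the theorem gives $\nu^X_{m,l}(M)$ for all $m\geq1$ and all $l\in\Z$.

\begin{Cor}\label{cor:ordinary}
For the simple object $M$ given by $(g,\chi)$,
\[\nu_m(M)=\frac1{|S|}\sum_{\substack{k\in H\\s:=(gk)^{-m}\in S}}\pi_{-m}(gk)\,\frac{\omega(s,g,k)\,\omega(g,k,s)\,\psi(s^g,k)}{\omega(g,s^g,k)\,\psi(k,s)}\,\chi(s).\]
\end{Cor}
\begin{proof}
Take $X=\mathbf 1$ and $\gamma=\smat m{-1}10$ in \eqref{eq:simple}. Only the terms with $s=x^{-m}$ remain. For these, $\Z^2\to G$ factors through the map $\Z=\langle u\rangle\to G$ with $u\mapsto x$. Choosing $\eta$ on $\Z$ gives
\[\pi_\gamma(x,s)\inv=\langle u,u^{-m}\rangle/\langle1,u\inv\rangle=\pi_{-m}(x).\qedhere\]
\end{proof}

\begin{Rem}
If $\psi=1$ and $\omega|_{G\times G\times H}=1$, the fraction is $1$ and we recover \cite[Thm.~4.2]{Sch15}. The corollary can also be derived from that theorem by following a change of cocycle.

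The fraction is needed even when $\psi=1$. It is absent from \cite[Cor.~5.3]{Sch15} in the arXiv version, whose factor $\omega(g,s^g,(s^g)\inv)$ only converts the character used there into ours. For an example, take $G=\Z/4$, $H=\{0,2\}$ and $\omega=d\eta$, where $\eta(3,2)=-1$ and all other values of $\eta$ are $1$. For $g=1$ we have $\pi_{-2}(1)=1$ and $\pi_{-2}(3)=-1$, and the two fractions are $1$ and $-1$. So $\nu_2(M)=\chi(2)=\pm1$, as for trivial $\omega$. Without the fractions the sum would be zero.
\end{Rem}

\section{Indicators of regular objects}\label{sec:regular}

For $n\geq1$, put $\eps_n(x)=\eps_n^\omega(x)=\pi_{-n}(x)$ if $x^n=1$, and $\eps_n(x)=0$ otherwise. For a subset $Y\subset G$ put $\eps_n(Y)=\sum_{x\in Y}\eps_n(x)$. The irreducible $\beta_g$-characters satisfy $\sum_\chi\chi(1)\chi(s)=|S|\delta_{s,1}$. So Corollary~\ref{cor:ordinary} gives
\begin{equation}\label{eq:double}
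\sum_{M}\FPdim(M)\,\nu_n(M)=[H:S]\,\eps_n(gH)=\eps_n(HgH),
\end{equation}
where $M$ runs through the simple objects supported on $HgH$. Adding over the double cosets, we recover Shimizu's formula $\nu_n(\C)=\eps_n(G)$ from \cite{Shi1}.

Suppose $x^n=1$. Then $\eps_n(x)=\pi_n(x)\inv$. This value is multiplicative in $\omega$, is compatible with pullback, and by \eqref{eq:move} depends only on the class of $\omega$. In particular $\eps_n$ is a class function. By periodicity,
\begin{equation}\label{eq:scale}
\eps^\omega_{kn}(x)=\eps^\omega_n(x)^k=\eps_n^{\omega^k}(x)\qquad\text{if }x^n=1.
\end{equation}
The group $\Ho^3(\Z/n)=\Ho^4(\Z/n;\Z)$ has order $n$ and is generated by the square of a class of degree two. Hence $\eps_n(x)^n=1$ and $\eps_n(x^t)=\eps_n(x)^{t^2}$. It follows that
\begin{equation}\label{eq:coprime}
\eps_n(su)=\eps_n(s)\eps_n(u)\quad\text{if $s,u$ commute and have coprime orders.}
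\end{equation}

Brauer's proof of Frobenius' theorem \cite{Bra} rests on comparing the $|N|$-th powers of the elements in a coset of a normal subgroup $N$. We need a refinement for central extensions. For an automorphism $x$ of a group put
\[f_n(h)=h\,x(h)\cdots x^{n-1}(h).\]

\begin{Lem}\label{lem:power}
Let $\tilde N$ be a central extension of a finite $p$-group $N$ by an abelian group $J$. Let $x$ be an automorphism of $\tilde N$ with $x(J)=J$ that has $p$-power order on $N$. If $n$ is a power of $p$ divisible by $|N|$, then $f_n$ is a homomorphism from $\tilde N$ to $J$.
\end{Lem}
\begin{proof}
We use induction on $|N|$; the case $N=1$ is clear. Choose a central subgroup $Z\subset N$ of order $p$ fixed by $x$. Its preimage $\tilde Z$ is abelian. The commutator map $\tilde N\times\tilde Z\to J$ is bimultiplicative and killed by $p$. So $w\mapsto w^p$ is a homomorphism $\tilde Z\to J$ that is invariant under conjugation and commutes with $x$. Consequently
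\[(\tilde N\times J)/\{(w,w^{-p}):w\in\tilde Z\}\]
is a central extension of $N/Z$ by $J$ on which $x$ acts. Apply the induction hypothesis to it with $m=n/p$. We find that $w(h):=f_m(h)$ lies in $\tilde Z$ for all $h\in\tilde N$, and that $h\mapsto w(h)^p$ is a homomorphism.

Let $D=[\tilde N,\tilde Z]$. The commutator with a lift of a generator of $Z$ maps $N/Z$ onto $D$, compatibly with $x$. So $D$ is an $\mathbb F_p$-space of dimension at most $\log_pm\leq m-1$ on which $x$ is unipotent. Modulo $p$ we have $1+x+\dots+x^{m-1}=(x-1)^{m-1}$, so this operator kills $D$.

Now $h\,x(w(h))=f_{m+1}(h)=w(h)\,x^m(h)$, and $\tilde Z/D$ is central in $\tilde N/D$. Therefore
\[h\inv x^m(h)\equiv w(h)\inv x(w(h))\pmod D.\]
The left side has central values modulo $D$, so it is a homomorphism modulo $D$. Write $\tilde Z$ additively and apply $1+x+\dots+x^{m-1}$. It follows that $h\mapsto(x^m-1)w(h)$ is a homomorphism $\tilde N\to\tilde Z$. Finally,
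\[f_n(h)=\sum_{i=0}^{p-1}x^{im}w(h)=p\,w(h)+r(x)(x^m-1)w(h)\]
for some $r\in\Z[x]$. Both terms are homomorphisms with values in $J$.
\end{proof}

\begin{Prop}\label{prop:coset}
Let $N\subset G$ be a $p$-subgroup on which $\omega$ is trivial, and let $x\in G$ normalize $N$. If $|N|$ divides $n$, then $|N|$ divides $\eps_n(Nx)$.
\end{Prop}
\begin{proof}
Suppose first that $x$ is a $p$-element. By \eqref{eq:scale} we may assume that $n$ is a power of $p$, after replacing $\omega$ by a power. Let $x$ act on $N$ by conjugation. Lemma~\ref{lem:power} with $J=1$ gives $(hx)^n=f_n(h)x^n=x^n$ for $h\in N$. So we may assume $x^n=1$. It suffices to show that $h\mapsto\pi_n(hx)/\pi_n(x)$ is a character of $N$.

Let $\Gamma=N\rtimes\langle t\rangle$, with $t$ of infinite order acting as $x$. Let $\tilde\omega$ be the pullback of $\omega$ along the map $\Gamma\to G$ with $t\mapsto x$. For a two-cocycle $\sigma$ on $N$, define $\sigma_i$ for $i\in\Z$ by
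\[\sigma_0=1,\qquad\sigma_{i+1}(h,k)=\sigma_i(h,k)\,\sigma(x^i(h),x^i(k)).\]
Then $\sigma_{i+j}(h,k)=\sigma_j(h,k)\sigma_i(x^j(h),x^j(k))$, and so
\[\omega_\sigma(h_1t^{i_1},h_2t^{i_2},h_3t^{i_3})=\sigma_{i_1}(h_2,x^{i_2}(h_3))\]
is a three-cocycle on $\Gamma$. In the Hochschild-Serre spectral sequence, the kernel of $\Ho^3(\Gamma)\to\Ho^3(N)$ is $\Ho^1(\Z;\Ho^2(N))$, and $\omega_\sigma$ corresponds to the crossed homomorphism $i\mapsto[\sigma_i]$. Every crossed homomorphism has this form. Thus $\tilde\omega=\omega_\sigma\,d\eta$ for some $\sigma$ and $\eta$.

The element $z=t^n$ is central in $\Gamma$, and $(ht)^n=z$ for all $h\in N$. Put
\[\theta(y)=\frac{\eta(y,z)}{\eta(z,y)},\qquad F(h)=\prod_{j=0}^{n-1}\sigma(f_j(h),x^j(h)).\]
Since $(ht)^j=f_j(h)t^j$, we get from \eqref{eq:move} that
\begin{equation}\label{eq:Ftheta}\pi_n(hx)=F(h)\,\theta(ht).\end{equation}
Consider the expression $\alpha(y,y',z)\alpha(z,y,y')/\alpha(y,z,y')$ for a three-cocycle $\alpha$, with $y=ht^i$ and $y'=kt^j$. For $\alpha=\tilde\omega$ it is $1$, because $z$ maps to $1\in G$. For $\alpha=\omega_\sigma$ it is $\sigma_n(h,x^i(k))$. For $\alpha=d\eta$ it is $\theta(y)\theta(y')/\theta(yy')$. Therefore, for $h,k\in N$,
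\begin{equation}\label{eq:theta}\theta(ht)=\theta(h)\theta(t),\qquad\theta(hk)=\sigma_n(h,k)\theta(h)\theta(k).\end{equation}

Let $\tilde N$ be the central extension of $N$ by $J=\prod_{i\in\Z}\CC^\times$ with the cocycle $(\sigma(x^i(h),x^i(k)))_i$. The automorphism $x$ lifts to $\tilde N$, acting on $J$ by the shift. The zeroth coordinate of $f_n(1,h)\in J$ is $F(h)$. For $\beta\in J$, that of $f_n(\beta,1)$ is $\beta_0\cdots\beta_{n-1}$. So Lemma~\ref{lem:power} gives
\[F(h)F(k)=\sigma_n(h,k)F(hk).\]
By \eqref{eq:theta}, $F\theta$ is a character of $N$. By \eqref{eq:Ftheta}, it equals $\pi_n(hx)/\pi_n(x)$.

For general $x$, let $s$ and $u$ be its $p'$-part and its $p$-part. By the Schur-Zassenhaus theorem, the $p'$-part of every element of $Nx$ is conjugate to $s$ under $N$. The elements of $Nx$ with $p'$-part $s$ are the $sv$ with $v\in C_N(s)u$. So \eqref{eq:coprime} gives
\[\eps_n(Nx)=[N:C_N(s)]\,\eps_n(s)\,\eps_n(C_N(s)u),\]
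and the first case applies to the last factor.
\end{proof}

We combine this with a partition familiar from proofs of Frobenius-type theorems; compare \cite{Bra,KM}. For a subgroup $P$ and $x\in G$, let $N_x$ be the largest subgroup of $P$ normalized by $x$. If $y\in N_xx$, then $N_y\supset N_x$. Hence $x\in N_yy$, and so $N_y=N_x$. The cosets $N_xx$ therefore partition $G$, and $P$ permutes them by conjugation. If $t\in P$ stabilizes $N_xx$, then $xtx\inv\in N_xt$. So $x$ normalizes the stabilizer, which must then be $N_x$. The union $O$ of the $P$-conjugates of $N_xx$ thus satisfies
\begin{equation}\label{eq:orbit}\eps_n(O)=[P:N_x]\,\eps_n(N_xx).\end{equation}

\begin{Thm}\label{thm:hall}
Let $\omega$ be trivial on $H$. Then for all $n\geq1$ and $g\in G$, the sum \eqref{eq:double} is divisible by $\gcd(n,|H|)$. In particular, so is $\eps_n(G)$.
\end{Thm}
\begin{proof}
For a prime $p$, choose $P\subset H$ whose order is the $p$-part of $\gcd(n,|H|)$. Then $HgH$ is a disjoint union of sets $O$ as above. By \eqref{eq:orbit} and Proposition~\ref{prop:coset}, each $\eps_n(O)$ is divisible by $|P|$.
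\end{proof}

\begin{Lem}\label{lem:sylow}
Let $T$ be a Sylow $p$-subgroup of $G$, and write $n=qr$ with $q$ the $p$-part of $n$. Then $\eps^\omega_n(G)$ is a linear combination of the numbers $[T:Q]\,\eps_q^{\omega^r}(Q)$, for subgroups $Q\subset T$. The coefficients are algebraic integers divided by integers prime to $p$.
\end{Lem}
\begin{proof}
By \eqref{eq:scale} and \eqref{eq:coprime},
\[\eps_n^\omega(G)=\sum_s\eps^\omega_n(s)\,[G:C_G(s)]\,\eps_q^{\omega^r}(C_G(s)),\]
where $s$ runs through representatives of the classes of $p'$-elements.

Let $\vartheta$ be the permutation character of $C=C_G(s)$ on the cosets of a Sylow $p$-subgroup. Its values are prime to $p$ on $p$-elements and zero elsewhere. So the characteristic function of the $p$-elements is $1-\prod_v(1-\vartheta/v)$, where $v$ runs through the nonzero values of $\vartheta$. This is a $\Z_{(p)}$-combination of positive powers of $\vartheta$, and hence of permutation characters of sets $C/Q$ with $Q$ a $p$-group. By Frobenius reciprocity, $\eps_q^{\omega^r}(C)$ is a $\Z_{(p)}$-combination of numbers $[C:Q]\eps_q^{\omega^r}(Q)$. Finally, each $Q$ is conjugate in $G$ to a subgroup of $T$.
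\end{proof}

\begin{Thm}\label{thm:sqrt}
For every group-theoretical fusion category $\C$ and every $n\geq1$, the indicator $\nu_n(\C)$ is divisible by $\sqrt{\gcd(n,\dim\C)}$.
\end{Thm}
\begin{proof}
Use the notation of Lemma~\ref{lem:sylow}, and put $\alpha=\eps_q^{\omega^r}(Q)\in\Z[e^{2\pi i/q}]$. Then $\alpha\ol\alpha$ is $\eps_q(Q\times Q)$ for the cocycle $\omega^r\times\omega^{-r}$, which is trivial on the diagonal. By Theorem~\ref{thm:hall}, $\gcd(q,|Q|)$ divides $\alpha\ol\alpha$. The ring has only one prime above $p$, so $\alpha$ and $\ol\alpha$ have the same valuation there. Thus $\sqrt{\gcd(q,|Q|)}$ divides $\alpha$, and $\sqrt{\gcd(q,|T|)}$ divides $[T:Q]\alpha$. Now apply Lemma~\ref{lem:sylow} for each $p$.
\end{proof}

The square root cannot be improved. For $G=\Z/n$ with $n$ odd and $\omega$ a generator of $\Ho^3(G)$, the number $\eps_n(G)$ is a quadratic Gauss sum of absolute value $\sqrt n$.

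\section{Indicators of Hopf algebras}\label{sec:hopf}

If $\C(G,H,\omega,\psi)$ has a fiber functor, then $G=HK$ for a subgroup $K$ on which $\omega$ is also trivial \cite{Ost}. This is the only consequence of a fiber functor that we use. Theorem~\ref{thm:hall} suffices when $n$ divides $|H|$ or $|K|$. For larger $n$ we pass to quotients of a Sylow subgroup, which takes two lemmas. The first assertion of the first lemma yields Li's theorem \cite[Cor.~3.7]{Li}, and we claim no novelty for it.

\begin{Lem}\label{lem:exp}
Let $G=FK$ be a $p$-group, where $F,K$ are subgroups with $|F|\geq|K|$. Then $\exp(G)$ divides $|F|$. If $F$ contains no nontrivial normal subgroup of $G$, then $\exp(G)$ divides $|K|$.
\end{Lem}
\begin{proof}
We claim that the Frattini subgroup $\Phi(G)$ lies in a subgroup $F_1K_1$, with $F_1\subset F$ and $K_1\subset K$, where each inclusion is proper unless the larger group is trivial. If $F=G$, take $F_1=\Phi(G)$ and $K_1=1$; the case $K=G$ is symmetric. Otherwise choose maximal subgroups $U\supset F$ and $W\supset K$. Then $U\cap W=(F\cap W)(K\cap U)$ has the required form.

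Iterating, we get $\Phi^i(G)=1$ for $p^i=|F|$, and $\Phi^j(G)\subset F$ for $p^j=|K|$. The subgroup $\Phi^j(G)$ is normal, and $x^{p^k}\in\Phi^k(G)$ for all $x$ and $k$. Both assertions follow.
\end{proof}

\begin{Lem}\label{lem:descent}
Let $V$ be an elementary abelian normal $p$-subgroup of $G$, and assume one of the following:
\begin{enumerate}
\item[(a)] $|V|=p$, $V$ is central, and $\omega$ is trivial on $V$;
\item[(b)] $|V|=p^2$ and $V$ is central;
\item[(c)] $|V|=4$ and $C_G(V)$ has index two.
\end{enumerate}
Then there is a three-cocycle $\ol\omega$ on $G/V$ whose inflation is cohomologous to $\omega^{|V|}$ and which has the following property. If $\omega$ is trivial on a subgroup $F$, and either $F\cap V=1$ or $F$ centralizes $V$, then $\ol\omega$ is trivial on $FV/V$.
\end{Lem}
\begin{proof}
We write cochains additively and put $\hat V=\Ho^1(V)$. Let $B$ be the nerve of $G/V$, and $Y\to B$ the fibration of classifying spaces with fiber $BV$. Regard $\omega$ as a cocycle on $Y$. Let $Y_1$ be the preimage of the one-skeleton $B_1$. The Serre spectral sequence of the pair has $E_2^{ij}=\Ho^i(B,B_1;\Ho^j(V))$, which vanishes for $i\le1$. It gives an exact sequence
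\begin{equation}\label{eq:serre}
0\to\Ho^3(B,B_1)\to\Ho^3(Y,Y_1)\to\Ho^2(B,B_1;\hat V).
\end{equation}
A cocycle on $Y$ together with a trivialization over $Y_1$ defines a class in the middle group.

In cases (a) and (b) we have $Y_1\simeq BV\times B_1$, so
\[\Ho^j(Y_1)=\Ho^j(V)\oplus\Ho^1(B_1;\Ho^{j-1}(V))\]
is killed by $p$ for $j=2,3$. Put $k=|V|/p$. Then $k\omega=d\eta$ on $Y_1$ for some $\eta$; in case (a) this uses $\Ho^2(V)=0$. The trivialization $p\eta$ of $|V|\omega$ is independent of $\eta$ up to coboundaries, since $p\Ho^2(Y_1)=0$. The class of $(|V|\omega,p\eta)$ is a multiple of $p$, so it maps to zero in the last group of \eqref{eq:serre}. It thus comes from a unique class in $\Ho^3(B,B_1)$. Let $\ol\omega$ represent its image in $\Ho^3(B)$.

This construction works over any connected CW complex $B$ acting trivially on $V$, and it commutes with pullback along cellular maps. It gives zero if $k\omega$ is a coboundary on all of $Y$.

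In case (c), let $B'\to B$ be the double cover corresponding to $C_G(V)$, and use primes for pullbacks. The group $\hat V$ is the regular $\mathbb F_2$-representation of the deck group. By Shapiro's lemma, pullback maps $\Ho^*(B_1;\hat V)$ and $\Ho^*(B,B_1;\hat V)$ isomorphically onto the invariants in the corresponding groups of the cover. There is an exact sequence
\[0\to\Ho^1(B_1;\hat V)\to\Ho^2(Y_1)\to\Ho^2(V)=\Z/2\to0,\]
and a similar one for $Y_1'$. Comparing them shows that every invariant class in $\Ho^2(Y_1')$ is a pullback.

The group $\Ho^3(Y_1)$ is an extension of a subgroup of $\Ho^3(V)$ by $\Ho^1(B_1;\Ho^2(V))$, so it is killed by $4$. Choose a trivialization $\tau$ of $4\omega$ on $Y_1$. Its pullback differs from the canonical trivialization of case (b) by an invariant class in $\Ho^2(Y_1')$. So we can change $\tau$ to make the two agree. The image of $(4\omega,\tau)$ in $\Ho^2(B,B_1;\hat V)$ then pulls back to zero, and is therefore zero. By \eqref{eq:serre} we obtain $\ol\omega$, and its restriction to $C_G(V)/V$ is the class of case (b).

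Finally, let $\omega$ be trivial on $F$. If $F\cap V=1$, then $\ol\omega$ corresponds to $|V|\omega$ under $F\cong FV/V$, so it is trivial there. Otherwise $F$ centralizes $V$ and $[FV:F]$ divides $k$. By transfer, $k\omega$ is trivial on $FV$. By naturality, $\ol\omega$ is trivial on $FV/V$.
\end{proof}

\begin{Prop}\label{prop:pgroup}
Let $G=FK$ be a $p$-group, with $\omega$ trivial on the subgroups $F$ and $K$. Then for every divisor $n$ of $|G|$ and every subgroup $Q\subset G$, the number $[G:Q]\,\eps_n(Q)$ is divisible by $n$.
\end{Prop}
\begin{proof}
We use induction on $|G|$, and assume $|F|\geq|K|$. For any subgroup $P$,
\begin{equation}\label{eq:index}|P|\text{ divides }[G:Q]\,|P\cap Q|.\end{equation}
If $n\leq|F|$, take $P\subset F$ of order $n$. By Theorem~\ref{thm:hall}, $|P\cap Q|$ divides $\eps_n(Q)$, and \eqref{eq:index} gives the claim. So let $n\geq p|F|$.

Suppose that $V$ is as in Lemma~\ref{lem:descent}, that $\ol\omega$ is trivial on the images of $F$ and $K$, and that $\exp(G)$ divides $n/|V|$. By \eqref{eq:scale}, $\eps^\omega_n(x)=\eps^{\ol\omega}_{n/|V|}(xV)$ for all $x\in G$. With bars denoting images in $G/V$, this gives
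\[[G:Q]\,\eps_n^\omega(Q)=|V|\,[\ol G:\ol Q]\,\eps^{\ol\omega}_{n/|V|}(\ol Q).\]
The claim then follows by induction. We call this \emph{descent along $V$}.

If $\omega$ is trivial on some central subgroup of order $p$, we can descend along it, by Lemma~\ref{lem:exp}. So assume that there is no such subgroup. Then $F$ and $K$ meet the center trivially, so they contain no nontrivial normal subgroup. By Lemma~\ref{lem:exp}, $\exp(G)$ divides $|K|$.

\emph{Case 1: $n\geq p^2|K|$.} We claim that $G$ has a normal subgroup $V\cong(\Z/p)^2$. Otherwise $G$ is cyclic, or a dihedral, semidihedral or generalized quaternion $2$-group \cite[Thm.~5.4.10]{Gor}. In these groups a subgroup meeting the center trivially has order at most two. Then $G$ would be abelian and $F=K=1$, which contradicts $n\geq p$.

Let $Z\subset V$ be central of order $p$. If $p$ is odd, $\Ho^3(V)$ is the space of quadratic forms on $V$. The form given by $\omega$ is $G$-invariant and nonzero on $Z$. So $V=Z\oplus Z^\perp$ is an invariant decomposition, and $V$ is central. If $p=2$, we are in case (b) or (c) of Lemma~\ref{lem:descent}. In that event, if $F$ meets $V$, then $F\cap V$ is a complement of $Z$ in $V$, so $F$ centralizes $V$; the same holds for $K$. In all cases we can descend along $V$.

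\emph{Case 2: $n=p|F|=p|K|$.} Let $Z$ be central of order $p$, and put $P=FZ$, a subgroup of order $n$. By transfer, $\omega^p$ is trivial on $P$. By \eqref{eq:scale}, $\eps_n^\omega=\eps_{n/p}^{\omega^p}$ on $G$.

If $P\not\subset Q$, then $|P\cap Q|$ divides $n/p$. So it divides $\eps^\omega_n(Q)$ by Theorem~\ref{thm:hall} for $\omega^p$, and \eqref{eq:index} gives the claim. The same argument applies to $KZ$. We may thus assume $Q=G$.

If $x$ does not normalize $P$, then $|N_x|$ divides $n/p$. Apply \eqref{eq:orbit} and Proposition~\ref{prop:coset} to $\omega^p$ and $n/p$. They show that
\[\eps^\omega_n(G)\equiv\eps^\omega_n(N_G(P))\pmod n.\]
Since $N_G(P)=F\,(K\cap N_G(P))$, the claim follows by induction unless $P$ is normal. By symmetry, it remains to exclude the case that both $FZ$ and $KZ$ are normal.

In that case $[F,F]=[FZ,FZ]$ is normal and contained in $F$, so $F$ is abelian. Likewise $K$ is abelian. Write a generator of $Z$ as $z=fk$ with $f\in F$ and $k\in K$. Then $f=zk\inv$ commutes with both $F$ and $K$, so it is central, and hence $f=1$. This puts $z$ in $K$, a contradiction.
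\end{proof}

\begin{Thm}\label{thm:frob}
Suppose that $G=FK$ for subgroups $F,K$ on which $\omega$ is trivial. Then for every category $\C=\C(G,H,\omega,\psi)$ and every $n\geq1$, the indicator $\nu_n(\C)$ is divisible by $\gcd(n,|G|)$.
\end{Thm}
\begin{proof}
Fix a prime $p$. There are Sylow $p$-subgroups $F_p\subset F$ and $K_p\subset K$ such that $T=F_pK_p$ is a Sylow subgroup of $G$ \cite[VI.4.6]{Hup}; say $|F_p|\geq|K_p|$. By Lemma~\ref{lem:sylow}, it suffices to show that $\gcd(q,|T|)$ divides $[T:Q]\eps_q^{\omega^r}(Q)$ for all subgroups $Q\subset T$.

For $q\leq|T|$ this is Proposition~\ref{prop:pgroup}. Let $q>|T|$. By Lemma~\ref{lem:exp}, $\exp(T)$ divides $|F_p|$, and by transfer $\omega^{[T:F_p]}$ is trivial on $T$. So \eqref{eq:scale} shows that $\eps_q^{\omega^r}=1$ on $T$, and the number in question is $|T|$.
\end{proof}

\begin{Cor}\label{cor:hopf}
Let $\mathcal H$ be a semisimple complex Hopf algebra whose module category is group-theoretical. Then the $n$-th Frobenius-Schur indicator of its regular representation is divisible by $\gcd(n,\dim\mathcal H)$. In particular, this holds for all semisimple Hopf algebras of prime power dimension and for all abelian extensions.
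\end{Cor}
\begin{proof}
The module category $\C$ has a fiber functor, so Theorem~\ref{thm:frob} applies. Each simple module $M$ occurs $\FPdim(M)$ times in the regular representation, whose indicator is therefore $\nu_n(\C)$. The two classes named are group-theoretical by \cite{DGNO} and \cite{Nat03}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BJT} D.~Barter, C.~Jones, H.~Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, J. Algebra 515 (2018).
\bibitem{Bra} R.~Brauer, \emph{On a theorem of Frobenius}, Amer. Math. Monthly 76 (1969).
\bibitem{CR} N.~Carqueville, I.~Runkel, \emph{Orbifold completion of defect bicategories}, Quantum Topol. 7 (2016).
\bibitem{DW} R.~Dijkgraaf, E.~Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990).
\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.
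\bibitem{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
\bibitem{FS} J.~Farnsteiner, C.~Schweigert, \emph{Frobenius-Schur indicators and the mapping class group of the torus}, Lett. Math. Phys. 112 (2022).
\bibitem{FRS} J.~Fuchs, I.~Runkel, C.~Schweigert, \emph{The fusion algebra of bimodule categories}, Appl. Categ. Structures 16 (2008).
\bibitem{Gor} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.
\bibitem{Hall} P.~Hall, \emph{On a theorem of Frobenius}, Proc. London Math. Soc. (2) 40 (1936).
\bibitem{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).
\bibitem{KM} A.~Klyachko, A.~Mkrtchyan, \emph{How many tuples of group elements have a given property?}, Internat. J. Algebra Comput. 24 (2014).
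\bibitem{Li} N.~Li, \emph{Exponents of factorized groups and Kashina's conjecture for group-theoretical Hopf algebras}, arXiv:2608.14972.
\bibitem{LM} V.~Linchenko, S.~Montgomery, \emph{A Frobenius-Schur theorem for Hopf algebras}, Algebr. Represent. Theory 3 (2000).
\bibitem{MS} M.~Mignard, P.~Schauenburg, \emph{Morita equivalence of pointed fusion categories of small rank}, arXiv:1708.06538.
\bibitem{Nat03} S.~Natale, \emph{On group theoretical Hopf algebras and exact factorizations of finite groups}, J. Algebra 270 (2003).
\bibitem{Nat05} S.~Natale, \emph{Frobenius-Schur indicators for a class of fusion categories}, Pacific J. Math. 221 (2005).
\bibitem{NS07} S.-H.~Ng, P.~Schauenburg, \emph{Higher Frobenius-Schur indicators for pivotal categories}, Contemp. Math. 441 (2007).
\bibitem{NS10} S.-H.~Ng, P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius-Schur indicators}, Comm. Math. Phys. 300 (2010).
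\bibitem{Ost} V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. 2003, no.~27.
\bibitem{Sch01} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001).
\bibitem{Sch15a} P.~Schauenburg, \emph{Computing higher Frobenius-Schur indicators in fusion categories constructed from inclusions of finite groups}, arXiv:1502.02314.
\bibitem{Sch15} P.~Schauenburg, \emph{A higher Frobenius-Schur indicator formula for group-theoretical fusion categories}, arXiv:1502.02906.
\bibitem{Shi1} K.~Shimizu, \emph{Some computations of Frobenius-Schur indicators of the regular representations of Hopf algebras}, arXiv:1002.4086.
\bibitem{Shi2} K.~Shimizu, \emph{Frobenius-Schur indicators in Tambara-Yamagami categories}, arXiv:1005.4500.
\bibitem{SZ} Y.~Sommerh\"auser, Y.~Zhu, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. 219 (2012).
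\end{thebibliography}
\end{document}
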